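\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Rigid modules and cluster tilting over plane curves]{Rigid modules, discrete valuation rings and cluster tilting over plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D07, 16G50}
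\keywords{Rigid modules, cluster tilting, curve singularities, global dimension}

\begin{abstract}
Let $R$ be a complete reduced hypersurface of dimension one. By work of Burban-Iyama-Keller-Reiten and Dao-Huneke, $R$ has a cluster tilting module exactly when its branches are smooth. We give a short proof that uses only textbook commutative algebra and needs no assumption on the residue field or the characteristic. The main point is that an indecomposable rigid module stays indecomposable over a discrete valuation ring, and is therefore cyclic. We also give a direct proof of the companion theorem of Dao and Huneke on endomorphism rings of finite global dimension.
\end{abstract}

\maketitle

\section{Introduction}

Write $\MCM(R)$ for the category of maximal Cohen-Macaulay (MCM) modules over a Cohen-Macaulay ring $R$, and $\add(M)$ for the class of summands of the modules $M^a$, $a\geq 0$. For $M\in\MCM(R)$ and $n>0$, put
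\begin{align*}
M^{\perp_n}&=\{X\in\MCM(R)\mid \Ext^i_R(M,X)=0 \text{ for } 1\leq i\leq n\},\\
{}^{\perp_n}M&=\{X\in\MCM(R)\mid \Ext^i_R(X,M)=0 \text{ for } 1\leq i\leq n\}.
\end{align*}

\begin{dfn}
One says that $M\in\MCM(R)$ is \emph{rigid} when $\Ext^1_R(M,M)=0$, and \emph{cluster tilting} when $\add(M)=M^{\perp_1}={}^{\perp_1}M$.
\end{dfn}

For plane curves there is a complete answer to the question of when cluster tilting modules exist. The main purpose of this paper is to prove it by elementary means, see Theorems \ref{necessary} and \ref{sufficient}:

\begin{thmA}
Let $(S,\m)$ be a complete regular local ring of dimension $2$, and let $0\neq f\in\m$ be such that $R=S/(f)$ is reduced. A cluster tilting $R$-module exists if and only if $f$ is a product of elements of $\m\setminus\m^2$.
\end{thmA}

This was discovered by Burban, Iyama, Keller and Reiten \cite[Theorem 1.5]{BIKR}, for $S=k[[x,y]]$ with $k$ algebraically closed of characteristic $0$. They used higher almost split sequences and birational geometry. Dao and Huneke \cite[Theorem A]{DH} gave an algebraic proof for $k$ algebraically closed of characteristic different from $2$. It rests on Kn\"orrer periodicity, the MCM modules over surface singularities of type $A$, and the class group of the threefold $uv=f$. Iyama and Wemyss \cite{IW2} treated that threefold over any field, by Calabi-Yau reduction and mutation. Recently Tomonaga \cite{T}, working with tilting bundles, has treated its analogues in higher dimension and in mixed characteristic. Our contribution is thus the proof, and we make no claim of priority for the generality of the statement.

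The hard step has been to show that an indecomposable rigid module $M$ is cyclic. Here is our whole argument. Take $x\in\m\setminus\m^2$ not dividing $f$. By rigidity $\End_R(M/xM)$ is a quotient of the local ring $\End_R(M)$, so $M/xM$ is indecomposable. But $M/xM$ is a module over the discrete valuation ring $S/(x)$. Hence it is cyclic, and so is $M$.

The idea of cutting a rigid module by a regular element is taken from \cite[Proposition 4.3]{DH}, where it is used to pass from the threefold to a surface; see also \cite{E} for reduction modulo regular sequences in the study of non-commutative resolutions. Our observation is that one can cut the curve itself. This removes the threefold, the surface, the periodicity theorem and the class group, and with them all hypotheses on the field. What is left of Theorem A follows from one computation of $\Ext^1$, one test module, and the diagonalization of a matrix.

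The paper \cite{DH} has a second main result, which extends a theorem of Iyama \cite[5.2.1]{I}. We prove it as well:

\begin{thmB}
Suppose that $R$ is Cohen-Macaulay of dimension $d\geq3$, that $M\in\MCM(R)$ has $R$ as a direct summand, and that $A=\End_R(M)$ lies in $\MCM(R)$. Among the conditions
\begin{enumerate}
\item $M^{\perp_n}=\add(M)$ for some $n$ with $1\leq n\leq d-2$,
\item $\gl A\leq d$,
\item $\gl A=d$,
\item $M\in M^{\perp_{d-2}}$,
\item $M^{\perp_{d-2}}=\add(M)$,
\end{enumerate}
one has $(5)\Rightarrow(1)\Rightarrow(2)\Leftrightarrow(3)$. If $R$ is local, or more generally if all its maximal ideals have height $d$, then $(3)+(4)\Rightarrow(5)$. If moreover $R$ is regular at every non-maximal prime, then $(3)\Rightarrow(5)$.
\end{thmB}

The condition on heights is implicit in \cite{DH}, where $\MCM(R)$ is set up for local rings. Example \ref{heights} shows that it is needed. For $(1)\Rightarrow(2)$ we keep the argument of Dao and Huneke. In the other direction we replace their pushforwards by the Auslander-Buchsbaum argument familiar from the theory of orders (see \cite{IW1}). This makes their Gorenstein hypothesis on the non-maximal primes unnecessary.

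Section \ref{prelim} lists the standard facts that we use. Theorem B is proved in Section \ref{global} and Theorem A in Section \ref{curves}. These two sections are independent of each other, and neither relies on a result of the papers cited above.

\section{Notation and standard facts}\label{prelim}

Rings are Noetherian, $R$ and $S$ are commutative, and modules are finitely generated. A module is MCM if its localizations at the maximal ideals are. The zero module counts as MCM.

\subsection{Modules over hypersurfaces of dimension one}
Let $(S,\m)$ be a regular local ring of dimension $2$, so that $S$ is factorial. Let $R=S/(f)$ with $0\neq f\in\m$.

\begin{itemize}
\item[(F1)] An $R$-module is MCM if and only if it has no nonzero submodule of finite length. This depends only on the underlying $S$-module, and it passes to submodules and extensions.

\item[(F2)] For an ideal $I$ of $S$ containing $f$, the module $S/I$ is MCM if and only if $I$ is principal. Indeed, if $g$ is the greatest common divisor of $I$, then $S/(g)$ is MCM and $(g)/I$ has finite length.

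\item[(F3)] If $x\in\m\setminus\m^2$, then $S/(x)$ is a discrete valuation ring. Its modules are direct sums of cyclic modules, and its MCM modules are free.

\item[(F4)] Since $R$ is Gorenstein, $(-)^*=\Hom_R(-,R)$ is an exact duality on $\MCM(R)$ \cite[3.3.10]{BH}. Dualizing extensions shows that, for MCM modules $X$ and $Y$, one has $\Ext^1_R(X,Y)=0$ if and only if $\Ext^1_R(Y^*,X^*)=0$.

\item[(F5)] If $S$ is complete, then indecomposable $R$-modules have local endomorphism rings, and the Krull-Schmidt theorem holds \cite[Chapter 1]{Y}.
\end{itemize}

\subsection{Endomorphism rings of generators}\label{generators}
Let $R$ be any commutative ring, $M$ a module having $R$ as a summand, and $A=\End_R(M)$. The functor $G=\Hom_R(M,-)$ takes $R$-modules to right $A$-modules, and every map $A^a\to A^b$ comes from a map $M^a\to M^b$. Given an $R$-module $K$, generators of $GK$ define a map $\pi\colon M^a\to K$ with $G\pi$ onto. Since $R$ is a summand of $M$, the map $\pi$ is onto too.

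Moreover, $GX$ is projective if and only if $X\in\add(M)$. One direction is clear. For the other, let $e\in A$ be the projection onto the summand $R$. If $GX$ is a summand of $A^a$, then $X\cong(GX)e$ is a summand of $(Ae)^a\cong M^a$.

\section{Depth, vanishing of $\Ext$ and global dimension}\label{global}

This section contains the proof of Theorem B. It uses two well-known lemmas, which we prove in the form needed. The first is a variant of \cite[Lemma 3.3]{DH}.

\begin{lem}\label{depth}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq3$, and let $M,X\in\MCM(R)$. If $X\in M^{\perp_{d-2}}$, then $\Hom_R(M,X)$ is MCM. The converse holds if $\Ext^i_R(M,X)$ has finite length for all $i>0$.
\end{lem}

\begin{proof}
Put $B=\Hom_R(M,X)$. Applying $\Hom_R(-,X)$ to a free resolution of $M$ gives a complex $Y^0\to Y^1\to\cdots$ of MCM modules. Its first kernel is $B$, so $H^0_\m(B)=H^1_\m(B)=0$.

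Let $1\leq j\leq d-2$, and suppose that $\Ext^i_R(M,X)=0$ for $0<i<j$. If $C$ is the cokernel of $Y^{j-1}\to Y^j$, there are exact sequences
$$0\to B\to Y^0\to\cdots\to Y^j\to C\to0,\qquad 0\to\Ext^j_R(M,X)\to C\to Y^{j+1}.$$
The $Y^i$ have no local cohomology in degrees at most $j+1$, and therefore
$$H^{j+1}_\m(B)\cong H^0_\m(C)\cong H^0_\m(\Ext^j_R(M,X)).$$
This gives the first assertion at once, and the second by induction on $j$.
\end{proof}

\begin{lem}\label{cut}
Let $A$ be a module-finite algebra over a Cohen-Macaulay ring $R$, and let $B,C$ be right $A$-modules with $B\in\MCM(R)$. If $\Ext^p_A(B,C)_\m\neq0$ for a maximal ideal $\m$ of height $d$, then $\gl A\geq p+d$.
\end{lem}

\begin{proof}
Localization does not increase global dimension, so we may assume that $(R,\m)$ is local. A $B$-regular element $x\in\m$ gives an exact sequence
$$\Ext^p_A(B,C)\xrightarrow{\ x\ }\Ext^p_A(B,C)\to\Ext^{p+1}_A(B/xB,C).$$
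The last term is nonzero by Nakayama's lemma. Repeat this along a $B$-regular sequence of length $d$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the functor $G$ of Subsection \ref{generators}. For $(5)\Rightarrow(1)$, take $n=d-2$.

$(1)\Rightarrow(2)$: Let $B$ be a right $A$-module. A free presentation of $B$ comes from a map $M^{a_1}\to M^{a_0}$, whose kernel we call $K_2$. For $j\geq2$, choose exact sequences
$$0\to K_{j+1}\to M^{a_j}\to K_j\to0$$
that stay exact under $G$. Then $GK_d$ is a $d$th syzygy of $B$, and $K_d$ is MCM by the depth lemma.

Condition (1) gives $\Ext^i_R(M,M)=0$ for $1\leq i\leq n$. Hence $\Ext^1_R(M,K_{j+1})=0$, and $\Ext^i_R(M,K_{j+1})\cong\Ext^{i-1}_R(M,K_j)$ for $2\leq i\leq n$. By induction on $j$,
$$\Ext^i_R(M,K_j)=0\quad\text{for } 1\leq i\leq\min\{n,j-2\}.$$
Thus $K_d\in M^{\perp_n}=\add(M)$, and $GK_d$ is projective.

$(2)\Leftrightarrow(3)$: Lemma \ref{cut}, with $p=0$ and $B=C=A$, gives $\gl A\geq d$.

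From now on, all maximal ideals have height $d$.

$(3)+(4)\Rightarrow(5)$: By (4) we have $\add(M)\subseteq M^{\perp_{d-2}}$. Conversely, let $X\in M^{\perp_{d-2}}$. Then $GX$ is MCM, by Lemma \ref{depth} at each maximal ideal. By (3) and Lemma \ref{cut} with $p=1$, we get $\Ext^1_A(GX,C)=0$ for all $C$. So $GX$ is projective, and $X\in\add(M)$.

Lastly, suppose that $R$ is regular at the non-maximal primes. Then $M$ is free at those primes, so $\Ext^i_R(M,M)$ has finite length for $i>0$. As $A$ is MCM, Lemma \ref{depth} gives (4). Hence $(3)\Rightarrow(5)$.
\end{proof}

The following example explains the condition on heights. It is not used elsewhere.

\begin{eg}\label{heights}
For $j\in\mathbb Z/4$, let $P_j\subset\mathbb C[x,y]$ be the span of the monomials of degree congruent to $j$. The ring $P_0$ has dimension $2$ and an isolated singularity, the $P_j$ are MCM over it, and $\Hom_{P_0}(P_i,P_j)=P_{j-i}$. The ring $\End_{P_0}(P_0\oplus P_1)$ is the reconstruction algebra $A_{4,1}$, which has global dimension $3$ \cite[Section 6]{W}. The Koszul sequence $0\to P_3\to P_0^2\to P_1\to0$ gives
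$$\Ext^1_{P_0}(P_1,P_j)\cong P_{j+1}/(xP_j+yP_j)=0\quad\text{for } j=0,1,2.$$
After completion at the origin, $P_0,P_1,P_2$ are indecomposable and need $1,2,3$ generators respectively, so $P_2\notin\add(P_0\oplus P_1)$. Now let $Q=\mathbb C[u,v,w]$, $R=P_0\times Q$ and $M=(P_0\oplus P_1)\times Q$. Then $R$ has dimension $3$ and an isolated singularity, and $\End_R(M)$ is MCM. Conditions (3) and (4) hold, but the module $P_2\times Q$ shows that (5) fails.
\end{eg}

\section{Cluster tilting modules over reduced hypersurfaces of dimension one}\label{curves}

In this section $S$, $f$ and $R$ are as in Theorem A. The proof needs nothing from the earlier sections except (F1)--(F5). The first step is to find the rigid modules.

\begin{prop}\label{rigid}
If $M\in\MCM(R)$ is indecomposable and rigid, then $M\cong S/(g)$ for a divisor $g$ of $f$.
\end{prop}

\begin{proof}
By prime avoidance, there is an $x\in\m\setminus\m^2$ that lies in no minimal prime of $(f)$. It is a nonzerodivisor on $M$. Applying $\Hom_R(M,-)$ to $0\to M\xrightarrow{x}M\to M/xM\to0$ gives an exact sequence
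$$\End_R(M)\to\Hom_R(M,M/xM)\to\Ext^1_R(M,M)=0.$$
The middle term is $\End_R(M/xM)$, and the first map is a ring homomorphism. So $\End_R(M/xM)$ is a nonzero quotient of a local ring, by (F5). It is therefore local, and $M/xM$ is indecomposable. Being a module over $S/(x)$, it is cyclic by (F3). By Nakayama's lemma $M$ is cyclic, and (F2) finishes the proof.
\end{proof}

The next lemma is a special case of \cite[Lemma 4.4]{DH}, which is derived there from a theorem of Huneke and Jorgensen. For cyclic modules a direct computation is enough.

\begin{lem}\label{ext}
Let $g$ divide $f$, and let $X\in\MCM(R)$. Then $\Ext^1_R(S/(g),X)=0$ if and only if $X/gX$ is MCM.
\end{lem}

\begin{proof}
Write $f=gh$ and $E=\Ext^1_R(S/(g),X)$. The exact sequence $R\xrightarrow{h}R\xrightarrow{g}R\to S/(g)\to0$ shows that $E\cong(0:_Xh)/gX$. So there is an exact sequence
$$0\to E\to X/gX\xrightarrow{\ h\ }X.$$
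Both $g$ and $h$ kill $E$, and they have no common factor because $R$ is reduced. Thus $E$ has finite length. Both implications now follow from (F1).
\end{proof}

To an ordered factorization $f=h_1\cdots h_r$, with the $h_i\in\m$ not necessarily prime, we attach
$$g_0=1,\qquad g_i=h_1\cdots h_i,\qquad T=T(h_1,\dots,h_r)=\bigoplus_{i=1}^rS/(g_i).$$
By Lemma \ref{ext},
\begin{equation}\label{perp}
T^{\perp_1}=\{X\in\MCM(R)\mid X/g_iX\text{ is MCM for }1\leq i\leq r\}.
\end{equation}

We turn to necessity. The test module $X$ in the proof below generalizes the syzygy used for the last factor in \cite[Theorem 4.6]{DH}. It can be viewed as a concrete substitute for the decomposition of the Calabi-Yau reduction in \cite[Section 1.5]{IW2}.

\begin{thm}\label{necessary}
Let $M$ be a cluster tilting $R$-module. Then there is a factorization $f=h_1\cdots h_r$, with all $h_i\in\m\setminus\m^2$, such that $\add(M)=\add(T(h_1,\dots,h_r))$.
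\end{thm}

\begin{proof}
The module $M$ is rigid, so by Proposition \ref{rigid} it is a direct sum of modules $S/(g)$. One of them is $R$, because $R\in{}^{\perp_1}M=\add(M)$. If $S/(g)$ and $S/(g')$ both occur, then $S/(g,g')$ is MCM by Lemma \ref{ext}. So $(g,g')$ is principal by (F2), and since $S$ is local, one of $g,g'$ divides the other. The ideals $(g)$ that occur therefore form a chain ending in $(f)$. In other words, $\add(M)=\add(T)$ for some factorization $f=h_1\cdots h_r$ with $h_i\in\m$. In particular $T^{\perp_1}=\add(T)$.

Fix $i$, and let $N=\m/(h_i)$ be the maximal ideal of $S/(h_i)$. It is MCM by (F1). Write $N=F/U$ with $F$ a free $S$-module, and put
$$X=F/g_{i-1}U.$$
Since $h_iF\subseteq U$, we have $g_iX=0$, so $X$ is an $R$-module. It is MCM, because $g_{i-1}X\cong N$ and $X/g_{i-1}X=F/g_{i-1}F$ are. The quotient $X/g_jX$ equals $F/g_jF$ for $j<i$ and $X$ for $j\geq i$. By \eqref{perp}, $X\in T^{\perp_1}=\add(T)$.

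By Krull-Schmidt, $X$ is a direct sum of modules $S/(g_j)$, and only indices $j\leq i$ occur since $g_iX=0$. Now $g_{i-1}\cdot S/(g_j)$ is zero for $j<i$, and is isomorphic to $S/(h_i)$ for $j=i$. Hence $N\cong g_{i-1}X$ is free over $S/(h_i)$. A free ideal is principal, so $\m=(h_i,y)$ for some $y$. As $\m$ needs two generators, $h_i\notin\m^2$.
\end{proof}

For sufficiency we remove one smooth branch at a time, as in \cite[Theorem 4.7]{DH}. On a presentation matrix this is the usual procedure for the Smith normal form: split off the unit entries, divide the rest by $h_1$, and repeat.

\begin{lem}\label{smith}
Let $r\geq0$ and $h_1,\dots,h_r\in\m\setminus\m^2$, and put $g_i=h_1\cdots h_i$, with $g_0=1$. Let $F$ be a free $S$-module, $U$ a submodule containing $g_rF$, and $X=F/U$. Suppose that $X/g_iX$ has no nonzero submodule of finite length, for $1\leq i\leq r$. Then $F$ has a basis $e_1,\dots,e_m$ such that
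$$U=Sg_{i_1}e_1\oplus\cdots\oplus Sg_{i_m}e_m\quad\text{with } 0\leq i_j\leq r.$$
\end{lem}

\begin{proof}
We use induction on $r+\rk F$. If $r=0$, then $U=F$ and any basis will do. Let $r\geq1$.

If $U\not\subseteq\m F$, then $U$ contains a member $e$ of a basis of $F$. So $F=Se\oplus F'$ and $U=Se\oplus(U\cap F')$. Since $F'/(U\cap F')\cong X$, the induction hypothesis applies to $U\cap F'\subseteq F'$, and we are done.

If $U\subseteq\m F$, then $X/h_1X$ needs $\rk F$ generators. It is free over $S/(h_1)$ by (F3), so the surjection $F/h_1F\to X/h_1X$ is bijective. This means that $U=h_1U'$ for a submodule $U'$ of $F$, and $U'$ contains $h_2\cdots h_rF$. For $X'=F/U'\cong h_1X$ and $2\leq i\leq r$, we have
$$X'/h_2\cdots h_iX'\cong h_1X/g_iX\subseteq X/g_iX.$$
So the induction hypothesis applies to $U'\subseteq F$ and $h_2,\dots,h_r$. Multiplying the resulting decomposition of $U'$ by $h_1$ gives the required one for $U$.
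\end{proof}

\begin{thm}\label{sufficient}
If $f=h_1\cdots h_r$ with all $h_i\in\m\setminus\m^2$, then $T=T(h_1,\dots,h_r)$ is cluster tilting.
\end{thm}

\begin{proof}
Each $T/g_iT=\bigoplus_jS/(g_{\min\{i,j\}})$ is MCM, so $\add(T)\subseteq T^{\perp_1}$ by \eqref{perp}. Conversely, \eqref{perp} and Lemma \ref{smith} show that every $X\in T^{\perp_1}$ is a direct sum of modules $S/(g_i)$. Thus $T^{\perp_1}=\add(T)$.

For a divisor $g$ of $f$ we have $(S/(g))^*\cong(f/g)R\cong S/(g)$, so $T^*\cong T$. By (F4), for $X\in\MCM(R)$,
$$X\in{}^{\perp_1}T\iff X^*\in T^{\perp_1}=\add(T)\iff X\in\add(T).$$
Hence ${}^{\perp_1}T=\add(T)$ as well.
\end{proof}

Theorems \ref{necessary} and \ref{sufficient} prove Theorem A. They also recover the classification in \cite{BIKR} and \cite{DH}. Elements of $\m\setminus\m^2$ are prime, so when cluster tilting modules exist they correspond, up to multiplicities of summands, to the orderings of the prime factors of $f$.

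\end{document}
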